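\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{A short proof of the boundary stratification of the binary latent class model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The latent class model with $n$ binary observed variables and two classes has a boundary whose nondegenerate strata are indexed by faces of the $n$-cube, apart from two exceptional families. This is a theorem of Allman, Ba\~nos, Evans, Ho\c{s}ten, Kubjas, Lemke, Rhodes and Zwiernik. We give a short, self-contained proof. One quadratic equation inverts the parametrization locally and identifies the boundary. All strata are then obtained together, by listing the boundary components through a given distribution. Neither Kruskal's theorem nor the known description of the algebraic boundary is assumed.
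\end{abstract}

\maketitle

\section{Introduction}

A latent class model explains the dependence among observed variables by splitting a population into hidden groups, inside which the variables are independent. The idea goes back to Lazarsfeld \cite{Laz}. Maximum likelihood estimates for such a model often fall on its boundary, so one wants to know the pieces of which the boundary is made.

For the model $\M_n$ with $n$ binary variables and two classes, these pieces are known. Allman, Rhodes, Sturmfels and Zwiernik \cite[Theorem 1.2]{ARSZ} showed that the boundary has $2n$ components, each given by a slice of the probability tensor having rank at most one. Allman et al.\ \cite[Theorem 9]{A+} then classified the nondegenerate intersections of these components, and used the result to solve the likelihood problem exactly for $n=3$. Seigal and Mont\'ufar \cite{SM} treated three variables and three classes.

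The proof in \cite{A+} starts from the theorem of \cite{ARSZ} and from generic identifiability. It determines the singular locus of the parametrization with the help of Kruskal's theorem, and finds the preimage of each component by marginalizing to three variables. These preimages are reducible. Their intersections are worked out in four lemmas and five corollaries, with degenerate and rank one pieces discarded along the way.

\subsection{Outline of Results}
We reprove the full classification (Theorem \ref{thm:main}), together with the description of the boundary on which it rests (Proposition \ref{prop:boundary}). The only outside facts used are the equations of rank one tensors and the basic properties of semialgebraic dimension. There are two simplifications.

First, we never intersect preimages. A distribution in $\M_n$ is given by a weight and two points $u,v$ of the cube. When $u$ and $v$ differ in at least three coordinates and both classes have positive weight, the components through the distribution correspond to the facets through $u$ or $v$. Nondegeneracy says that a facet through $u$ must be opposite to any facet through $v$. The combinatorics of the theorem follows from this remark (Lemma \ref{lem:labels}).

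Second, a line through two rank one tensors meets each quadric containing all rank one tensors in those two points, unless it lies in the quadric. This gives a local inverse of the parametrization on the whole Zariski closure of the model (Lemma \ref{lem:inverse}). That one lemma replaces Kruskal's theorem, generic identifiability and the appeal to \cite{ARSZ}.

Several ingredients have precedents. Criterion \eqref{eq:criterion} below is a pointwise form of \cite[Proposition 12]{A+}; for $n=3$ it is the factorization of slice determinants in \cite[Section 2]{ARSZ}. The use of uniqueness of parameters to show that facets of the parameter space map to the boundary is also from \cite{ARSZ}. Finding latent parameters as roots of a determinantal equation is due to Lazarsfeld and Anderson \cite{And}, and detecting rank one tensors in a span of slices by quadrics is a known decomposition method \cite{DL,JLV}. Inversion formulas and charts based on cumulants appear in \cite{ZS,MOZ}.

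\section{Definitions and Background}

Throughout, $n\ge3$ and $[n]=\{1,\dots,n\}$. The distribution of variables $X_1,\dots,X_n$ with values in $\{1,2\}$ is a nonnegative tensor in $(\R^2)^{\otimes n}$ with entry sum $1$. For $y\in\R^m$ put
\[
T(y)=(y_1,1-y_1)\otimes\cdots\otimes(y_m,1-y_m).
\]
Let $C_n=[0,1]^n$ and $\Theta=[0,1]\times C_n\times C_n$. The model $\M_n$ is the image of $\Theta$ under
\[
\phi:\R^{2n+1}\to(\R^2)^{\otimes n},\qquad
\theta=(\lambda,u,v)\;\mapsto\;\lambda\,T(u)+(1-\lambda)\,T(v).
\]
In the notation of \cite{A+}, the class weights are $\lambda_1=\lambda$ and $\lambda_2=1-\lambda$, and the conditional distributions of $X_i$ are the rows of
\[
A^{(i)}=\big(a^{(i)}_{hs}\big)=\begin{pmatrix}u_i&1-u_i\\ v_i&1-v_i\end{pmatrix}.
\]
The facets of $C_n$ are $F_{i1}=\{y_i=0\}$ and $F_{i2}=\{y_i=1\}$. Thus $a^{(i)}_{1s}=0$ means $u\in F_{is}$, and $a^{(i)}_{2s}=0$ means $v\in F_{is}$. The \emph{swap} $(\lambda,u,v)\mapsto(1-\lambda,v,u)$ preserves both $\Theta$ and $\phi$.

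Let $V$ be the real Zariski closure of $\M_n$. It lies in the hyperplane $H$ of tensors with entry sum $1$. It contains $\phi(\R^{2n+1})$, because $\Theta$ has nonempty interior. As in \cite{ARSZ}, the interior and boundary of the compact set $\M_n$ are taken in the Euclidean topology of $V$.

We use two standard facts. First, a tensor has rank at most one exactly when the $2\times2$ minors of all its matrix flattenings vanish. We write $\G$ for this set of quadratic forms, in whichever format is at hand. A rank one tensor with entry sum $\mu\ne0$ equals $\mu T(y)$, where $y$ is read from its one-way marginals; if the tensor is nonnegative, $y$ lies in the cube. Second, a semialgebraic map does not raise the dimension of a semialgebraic set, and an injective one preserves it \cite[Section 2.8]{BCR}.

\begin{lemma}\label{lem:line}
Let $y,z\in\R^m$ and $\alpha,\beta\in\R$. For each $g\in\G$,
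\begin{equation}\label{eq:line}
g\big(\alpha T(y)+\beta T(z)\big)=\alpha\beta\; g\big(T(y)+T(z)\big).
\end{equation}
The tensor $\alpha T(y)+\beta T(z)$ has rank at most one if and only if $\alpha\beta=0$ or $y$ and $z$ differ in at most one coordinate.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:line} is a quadratic form in $(\alpha,\beta)$ that vanishes on both axes, so it is a multiple of $\alpha\beta$. If $y,z$ differ in at most one coordinate, the other factors can be pulled out of the sum. If they differ in coordinates $j$ and $k$, the $\{j,k\}$-marginal has determinant $\alpha\beta(y_j-z_j)(y_k-z_k)$. This is nonzero for $\alpha\beta\ne0$, whereas marginals of a rank one tensor have rank at most one.
\end{proof}

Write $P|_{is}$ for the slice of $P$ in which the $i$th index equals $s$, and define
\[
\Gamma_{is}=\{P\in\M_n:\ \rank P|_{is}\le1\}.
\]
For $\theta\in\Theta$, let $D=D(\theta)$ be $\{i:u_i\ne v_i\}$ if $0<\lambda<1$, and $\emptyset$ otherwise. We call $\theta$ \emph{regular} if $|D|\ge3$. With $u_{-i}$ denoting $u$ without its $i$th coordinate,
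\[
\phi(\theta)|_{is}=\lambda_1a^{(i)}_{1s}\,T(u_{-i})+\lambda_2a^{(i)}_{2s}\,T(v_{-i}).
\]
So Lemma \ref{lem:line} gives, for every $\theta\in\Theta$,
\begin{equation}\label{eq:criterion}
\phi(\theta)\in\Gamma_{is}\quad\Longleftrightarrow\quad
u\in F_{is}\ \text{ or }\ v\in F_{is}\ \text{ or }\ |D\setminus\{i\}|\le1 .
\end{equation}

\begin{lemma}\label{lem:images}
With parameters ranging over $\Theta$, we have
\[
\Gamma_{i1}\cap\Gamma_{i2}=\phi(\{u_i=1,\ v_i=0\})
\qquad\text{and}\qquad
\Gamma_{is}=\phi(\{u\in F_{is}\}).
\]
\end{lemma}

\begin{proof}
Both inclusions $\supseteq$ follow from \eqref{eq:criterion}. If $P\in\Gamma_{i1}\cap\Gamma_{i2}$, its two slices are $\lambda T(y)$ and $(1-\lambda)T(z)$ with $\lambda\in[0,1]$ and $y,z\in C_{n-1}$. Insert $1$ into $y$ and $0$ into $z$ as $i$th coordinates to get $u$ and $v$.

Now let $\phi(\theta)\in\Gamma_{is}$. The third alternative in \eqref{eq:criterion} does not involve $s$, so when it holds we may replace $\theta$ by the parameter just constructed. In every case, then, $u$ or $v$ lies in $F_{is}$, and after a swap $u$ does.
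\end{proof}

\section{Boundary Stratification of $\M_n$}

The strata are built from the components of the boundary, so we describe these first.

\begin{proposition}[cf.\ {\cite[Theorem 1.2]{ARSZ}}]\label{prop:boundary}
The model $\M_n$ has dimension $2n+1$, and every interior point is the image of a regular interior point of $\Theta$. The boundary of $\M_n$ is the union of the $2n$ sets $\Gamma_{is}$. Their Zariski closures are the irreducible components of the Zariski closure of the boundary, and they meet $\M_n$ in the sets $\Gamma_{is}$.
\end{proposition}

The proof is in Section \ref{sec:inverse}. The next definition follows \cite{A+}.

\begin{definition}
A distribution is \emph{nondegenerate} if all its two-way marginal tables are positive. For a nonempty set $L\subseteq[n]\times\{1,2\}$, let $S_L$ be the set of nondegenerate points of $\bigcap_{(i,s)\in L}\Gamma_{is}$. The \emph{strata} of the nondegenerate part of $\M_n$ are the interior of $\M_n$ and the sets $S_L$.
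\end{definition}

Different sets $L$ may give the same stratum. The task is to decide when they do, and to describe the strata that result.

\subsection{A local inverse of the parametrization map}\label{sec:inverse}

\begin{lemma}\label{lem:inverse}
Let $\theta\in\Theta$ be regular and $P=\phi(\theta)$. Then $\phi$ is injective near $\theta$, and its Jacobian at $\theta$ has rank $2n+1$. Moreover, $P$ is interior to $\M_n$ if and only if $\theta$ is interior to $\Theta$.
\end{lemma}

\begin{proof}
Assume $1\in D$. For $Q\in H$ and $x\in\R$ put $Q(x)=(1-x)\,Q|_{11}-x\,Q|_{12}$. If $Q=\phi(\theta')$ with $\theta'=(\lambda',u',v')\in\R^{2n+1}$, then
\[
Q(x)=\lambda'(u_1'-x)\,T(u'_{-1})+(1-\lambda')(v_1'-x)\,T(v'_{-1}).
\]
By \eqref{eq:line}, for every $g\in\G$,
\begin{equation}\label{eq:quadratic}
g(Q(x))=\lambda'(1-\lambda')\,g\big(T(u'_{-1})+T(v'_{-1})\big)\cdot(x-u_1')(x-v_1').
\end{equation}
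Hence any two of the polynomials $g(Q(x))$ are linearly dependent. This is a polynomial condition on $Q$, so it holds for all $Q\in V$.

Since $u_{-1}$ and $v_{-1}$ differ in at least two coordinates, Lemma \ref{lem:line} provides $g_0\in\G$ for which $g_0(P(x))$ is a nonzero multiple of $(x-u_1)(x-v_1)$. For $Q$ in a neighborhood $U$ of $P$ in $H$, the quadratic $g_0(Q(x))$ therefore has distinct real roots $x_1,x_2$. They depend smoothly on $Q$ and equal $u_1,v_1$ at $P$. The vectors $(x_h,1-x_h)$ form a basis of $\R^2$, so there are unique tensors $R_1,R_2$, smooth in $Q$, with
\begin{equation}\label{eq:split}
Q=(x_1,1-x_1)\otimes R_1+(x_2,1-x_2)\otimes R_2 .
\end{equation}
At $P$ their entry sums $\mu_1,\mu_2$ are $\lambda,1-\lambda$. Shrink $U$ so that $\mu_1\mu_2\ne0$ on it. For $h=1,2$, let $w_h\in\R^n$ list the first entries of the one-way marginals of $(x_h,1-x_h)\otimes R_h/\mu_h$. The smooth map
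\[
\sigma:U\to\R^{2n+1},\qquad \sigma(Q)=(\mu_1,w_1,w_2),
\]
has two properties.

\smallskip
(i) \emph{If $Q\in U\cap V$, then $\phi(\sigma(Q))=Q$.} Every $g(Q(x))$ is a multiple of $g_0(Q(x))$, so $Q(x_1)$ and $Q(x_2)$ have rank at most one. By \eqref{eq:split}, $Q(x_2)=(x_1-x_2)R_1$ and $Q(x_1)=(x_2-x_1)R_2$. So the summands in \eqref{eq:split} have rank one and equal $\mu_hT(w_h)$, with $\mu_1+\mu_2=1$.

\smallskip
(ii) \emph{If $\theta'\in\R^{2n+1}$ and $Q=\phi(\theta')\in U$, then $\sigma(Q)$ is $\theta'$ or its swap.} By \eqref{eq:quadratic}, $\{u_1',v_1'\}=\{x_1,x_2\}$. Swap so that $u_1'=x_1$. By uniqueness, the summands in \eqref{eq:split} are then $\lambda'T(u')$ and $(1-\lambda')T(v')$.

\smallskip
For $\theta'$ near $\theta$ no swap occurs in (ii), because $u_1\ne v_1$. So $\sigma\circ\phi$ is the identity near $\theta$, which proves the first assertion. If $\theta$ is interior to $\Theta$, then $\sigma$ maps all $Q\in V$ near $P$ into $\Theta$, and these $Q$ lie in $\M_n$ by (i). Otherwise, take $\theta'\notin\Theta$ arbitrarily close to $\theta$. By (ii), the only preimages of $\phi(\theta')$ are $\theta'$ and its swap. Thus $\phi(\theta')\in V\setminus\M_n$, and $P$ is a boundary point.
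\end{proof}

\begin{corollary}\label{cor:dim}
Let $E$ be one of the following faces of $\Theta$: the face $\{u\in F\}$, where $F$ is a nonempty face of $C_n$, or the face $\{u_i=1,\ v_i=0\}$. Then $\phi(E)$ and its nondegenerate part both have dimension $\dim E$.
\end{corollary}

\begin{proof}
The dimension is at most $\dim E$. Choose the free coordinates on $E$ to be distinct numbers in $(0,1)$. This gives a regular $\theta\in E$ for which $\phi(\theta)$ is positive. Near $\theta$, the map $\phi$ is injective and has positive values, which gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
The dimension is given by Corollary \ref{cor:dim} with $F=C_n$. If $\theta\in\Theta$ is not regular, or is not interior to $\Theta$, then $\phi(\theta)$ lies in some $\Gamma_{is}$ by \eqref{eq:criterion}. So a point of $\M_n$ outside all $\Gamma_{is}$ is the image of a regular interior parameter, and it is interior by Lemma \ref{lem:inverse}. Conversely, regular parameters are dense in the facet $\{u\in F_{is}\}$, and the same lemma sends them to the boundary. The boundary is closed, so it contains $\Gamma_{is}=\phi(\{u\in F_{is}\})$.

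The Zariski closure of a polynomial image of a polytope is irreducible. The closure of $\Gamma_{is}$ satisfies the equations $\rank P|_{is}\le1$, so it meets $\M_n$ in $\Gamma_{is}$. By \eqref{eq:criterion}, a regular parameter in the relative interior of $\{u\in F_{is}\}$ maps to no other $\Gamma_{jt}$. Hence none of the $2n$ closures contains another.
\end{proof}

One family of nonregular parameters appears in the theorem. For $i<j$, let $\Theta_{ij}^\circ$ be the set of interior points of $\Theta$ with $u_k=v_k$, that is $\rank A^{(k)}=1$, for all $k\ne i,j$.

\begin{lemma}[cf.\ {\cite[Lemma 7]{A+}}]\label{lem:pair}
The set $\phi(\Theta_{ij}^\circ)$ consists of the tensors $M\otimes T(y)$, where $M$ is a positive distribution of $(X_i,X_j)$ and $y\in(0,1)^{n-2}$. It has dimension $n+1$.
\end{lemma}

\begin{proof}
Every image has this form. Given $M$, take $A^{(i)}=\left(\begin{smallmatrix}1-\epsilon&\epsilon\\ \epsilon&1-\epsilon\end{smallmatrix}\right)$. For small $\epsilon>0$ the matrix $(A^{(i)})^{-1}M$ is positive with entry sum $1$. It therefore equals $\diag(\lambda_1,\lambda_2)A^{(j)}$ with positive weights and a positive stochastic matrix $A^{(j)}$, and $M=(A^{(i)})^T\diag(\lambda_1,\lambda_2)A^{(j)}$. Finally, $M$ and $y$ are determined by marginals of the tensor, so the dimension is $3+(n-2)$.
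\end{proof}

\subsection{Main Theorem}

In the statement, the \emph{image} of a subset of $\Theta$ means the set of nondegenerate tensors to which its points are mapped by $\phi$. The empty face of $C_n$ has dimension $-1$.

\begin{theorem}[{\cite[Theorem 9]{A+}}]\label{thm:main}
The following list contains each stratum of the nondegenerate part of $\M_n$ exactly once.
\begin{enumerate}
\item The interior of $\M_n$, of dimension $2n+1$. Each of its points comes from an interior point of $\Theta$ at which the Jacobian of $\phi$ has full rank.

\item For each face $F=\bigcap_{i\in I}F_{is_i}$ with $\emptyset\ne I\subseteq[n]$, a stratum of dimension $2n+1-|I|$. It is the image of
\[
\{a^{(i)}_{1s_i}=0\text{ for all }i\in I\}\;\cup\;\{a^{(i)}_{2s_i}=0\text{ for all }i\in I\},
\]
with $\Theta_{ij}^\circ$ added to the union when $I=\{i,j\}$.

\item For each $i$, a stratum of dimension $2n-1$, the image of
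\[
\{a^{(i)}_{11}=a^{(i)}_{22}=0\}\;\cup\;\{a^{(i)}_{12}=a^{(i)}_{21}=0\}.
\]

\item For each $i<j$, a stratum of dimension $n+1$, the image of $\Theta_{ij}^\circ$.

\item One stratum of dimension $n$, the image of $\{\lambda_1\lambda_2=0\}$.
\end{enumerate}
Match type (1) with $C_n$, type (2) with $F$, and type (5) with the empty face. For $n\le k\le2n+1$, the $k$-dimensional strata then correspond bijectively to the faces of $C_n$ of dimension $k-n-1$, apart from the $n$ strata of type (3) and the $\binom n2$ strata of type (4).
\end{theorem}

The term $\Theta_{ij}^\circ$ in type (2) cannot be dropped. If $u_i=u_j=0$, for instance, the $\{i,j\}$-marginal has determinant $\lambda_1\lambda_2v_iv_j\ge0$, while both signs occur in Lemma \ref{lem:pair}.

For the proof, define the \emph{label} of a nondegenerate $P\in\M_n$ to be
\[
L(P)=\{(i,s):P\in\Gamma_{is}\},
\]
so that $P\in S_L$ exactly when $L\subseteq L(P)$. We identify $(i,s)$ with the facet $F_{is}$. A \emph{face label} is a set of facets containing no opposite pair, that is, the set of all facets containing some nonempty face of $C_n$. For $J\subseteq[n]$ put $J^\pm=J\times\{1,2\}$.

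\begin{lemma}\label{lem:labels}
Let $\theta\in\Theta$, and suppose that $P=\phi(\theta)$ is nondegenerate.
\begin{enumerate}
\item[(a)] If $|D|\le1$, then $P=T(y)$ with $y\in(0,1)^n$, and $L(P)=[n]^\pm$.
\item[(b)] If $D=\{i,j\}$, then $P\in\phi(\Theta_{ij}^\circ)$, and $L(P)=\{i,j\}^\pm$.
\item[(c)] If $|D|\ge3$, then either $L(P)=\{i\}^\pm$ for some $i$, or one of $u,v$ is interior to $C_n$ and $L(P)$ is the set of facets containing the other.
\end{enumerate}
The labels that occur are exactly the face labels and the sets $J^\pm$ with $|J|\in\{1,2,n\}$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:line} and \eqref{eq:criterion}. In (b), for $k\notin D$ we have $u_k=v_k=\Pr(X_k=1)\in(0,1)$. So \eqref{eq:criterion} gives the label, and $P$ has the form in Lemma \ref{lem:pair}.

In (c), criterion \eqref{eq:criterion} says that $L(P)$ is the set of facets containing $u$ or $v$. Suppose $u\in F_{is}$ and $v\in F_{jt}$. The event $\{X_i=s,\ X_j=t\}$ has probability zero in both classes. By nondegeneracy it must be the empty event, so $i=j$ and $s\ne t$. Thus every facet through $u$ is opposite to every facet through $v$. If neither point is interior, this forces $L(P)=\{i\}^\pm$.

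The parameters chosen in the proof of Corollary \ref{cor:dim} realize every face label and every $\{i\}^\pm$. Interior parameters with $D=\{i,j\}$ or $D=\emptyset$ realize the remaining sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The family of labels in Lemma \ref{lem:labels} contains $[n]^\pm$ and is closed under intersection. So each nonempty $L$ lies in a smallest label $L^*$, and $S_L=S_{L^*}$. Every label is attained, so for nonempty labels $L,L'$ we have
\begin{equation}\label{eq:order}
S_L\subseteq S_{L'}\quad\Longleftrightarrow\quad L'\subseteq L.
\end{equation}
Hence the boundary strata are in bijection with the nonempty labels. It remains to describe each stratum. Cases (a), (b), (c) refer to Lemma \ref{lem:labels}.

\smallskip
\emph{Type (1).} This is Proposition \ref{prop:boundary} together with Lemma \ref{lem:inverse}. Interior parameters give positive tensors, so the interior is nondegenerate.

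\smallskip
\emph{Type (2), $L=\{(i,s_i):i\in I\}$.} The listed parameters are $\{u\in F\}\cup\{v\in F\}$, together with $\Theta^\circ_{ij}$ if $I=\{i,j\}$. Their image lies in $S_L$ by \eqref{eq:criterion}. For $|I|=1$ the converse is Lemma \ref{lem:images}. Let $|I|\ge2$ and $P\in S_L$. In case (a), $P=\phi(0,u,y)$ for any $u\in F$. In case (b), $I=D=\{i,j\}$ and $P\in\phi(\Theta_{ij}^\circ)$. In case (c), $L(P)$ is not of the form $\{i\}^\pm$, so $u$ or $v$ lies in $F$. By Corollary \ref{cor:dim} and the swap, the two faces of $\Theta$ contribute dimension $2n+1-|I|$. The extra set for $|I|=2$ has dimension $n+1<2n-1$.

\smallskip
\emph{Type (3), $L=\{i\}^\pm$.} The two listed sets are $\{u_i=1,\ v_i=0\}$ and its swap. Apply Lemma \ref{lem:images} and Corollary \ref{cor:dim}.

\smallskip
\emph{Type (4), $L=\{i,j\}^\pm$.} A point of $S_L$ falls under (a), or under (b) with $D=\{i,j\}$. Either way it lies in $\phi(\Theta^\circ_{ij})$, since $T(y)=\phi(\frac12,y,y)$. The converse is \eqref{eq:criterion}, and Lemma \ref{lem:pair} gives the dimension.

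\smallskip
\emph{Type (5), $L=[n]^\pm$.} Only case (a) gives this label. So $S_L=\{T(y):y\in(0,1)^n\}$, which has dimension $n$ and is the image of $\{\lambda_1\lambda_2=0\}$.

\smallskip
A face $F$ in type (2) has dimension $n-|I|$, which gives the last assertion.
\end{proof}

The proof also yields the count of \cite[Corollary 10]{A+}. There are $2^\ell\binom n\ell$ strata of codimension $\ell$ for $0\le\ell\le n$, with $n$ more for $\ell=2$ and $\binom n2$ more for $\ell=n$, and one stratum of codimension $n+1$. By \eqref{eq:order}, inclusion of boundary strata is reverse inclusion of labels. This gives, for every $n$, the poset drawn in \cite{A+} for $n=3$.

\end{document}
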